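\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hp}{\widetilde H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of arithmetic localization]{A short proof of arithmetic localization for monotone quasiperiodic long-range operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cao's uniform localization theorem for quasiperiodic operators with H\"older monotone potentials and exponentially decaying hopping. The arithmetic regime, the coupling bound and the decay rate are unchanged. The proof rests on the fact that a periodic restriction to $q_k$ sites, listed in order of phase, is an increasing diagonal matrix plus a fixed Toeplitz matrix. It needs no large deviation theorem, no interpolation argument and no iteration of the Poisson formula.
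\end{abstract}

\maketitle

\section{Introduction}

Let $\omega\in\R\setminus\mathbb Q$, $\theta\in\R$ and $\varepsilon\geq0$. This paper concerns the operator on $\ell^2(\Z)$ given by
\begin{equation}\label{md}
(H(\theta)u)(x)=v(\theta+x\omega)u(x)+\varepsilon\sum_{y\in\Z}\phi_{x-y}u(y),
\end{equation}
where the hopping coefficients obey
\begin{equation}\label{lr}
\phi_0=0,\quad \phi_{-n}=\overline{\phi_n},\quad |\phi_n|\leq e^{-\rho|n|}
\end{equation}
with $\rho>0$. The function $v:\R\to[-\infty,+\infty)$ has period $1$, is finite on $(0,1)$, and is $\alpha$-H\"older monotone with $\alpha\geq1$:
\begin{equation}\label{HC}
v(t')-v(t)\geq(t'-t)^\alpha,\quad 0\leq t<t'<1.
\end{equation}
We only consider \emph{admissible} phases $\theta$, those for which all the values $v(\theta+x\omega)$ are finite. For these, $H(\theta)$ is self-adjoint on the domain of its diagonal part. With $p_k/q_k$ denoting the convergents of $\omega$, put
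\[
\beta:=\limsup_{k\to\infty}\frac{\ln q_{k+1}}{q_k}.
\]
At two sites a distance $q_k$ apart, \eqref{HC} separates the values of the potential by about $q_{k+1}^{-\alpha}$, while the hopping between them may be of order $e^{-\rho q_k}$. This suggests localization when $\rho>\alpha\beta$. Cao \cite[Theorem 1.1]{Cao26} proved it in the following form, and our purpose is to give a simpler proof.

\begin{thm}[Cao]\label{main}
Assume \eqref{lr}, \eqref{HC} and $\delta:=\rho-\alpha\beta>0$, and let
\begin{equation}\label{small}
0\leq\varepsilon\leq\frac12\Big(\frac{\delta}{100\alpha}\Big)^{2\alpha}(e^{\delta/4}-1).
\end{equation}
Then $H(\theta)$ has pure point spectrum for every admissible $\theta$. Moreover, there is $C=C(\alpha,\rho,\omega)$ such that, whenever $\psi$ is an eigenfunction of $H(\theta)$ and $|\psi(x_\psi)|=\|\psi\|_{\ell^\infty}=1$,
\begin{equation}\label{unif}
|\psi(x)|\leq Ce^{-\frac17\delta|x-x_\psi|},\quad x\in\Z.
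\end{equation}
\end{thm}

\begin{rem}
As in \cite{Cao26}, no continuity, boundedness or integrability of $v$ is assumed. The only results we use without proof are the textbook facts in \S\ref{cf} and \S\ref{mat}.
\end{rem}

We briefly recall earlier work. For Schr\"odinger operators with Lipschitz monotone potentials, Jitomirskaya and Kachkovskiy \cite{JK19} proved localization at all couplings for Diophantine frequencies, and \cite{Kac19} treated unbounded potentials. The sharp arithmetic condition was reached in \cite{JK24}, and potentials with flat pieces were included in \cite{JLS26}. Perturbative methods cover Diophantine frequencies in any dimension \cite{BLS83,CSZ25,KPS25}, and also power-law hopping \cite{CSW26}.

The proof in \cite{Cao26} follows the scheme of \cite{Jit99,JL18,JK24}. It bounds the denominator in Cramer's rule by eigenvalue counting and the numerator by the path expansion of \cite{BJ02}. The resulting large deviation theorem is combined with Lagrange interpolation to produce good intervals at two different scales, and the Poisson formula is then iterated over resonant and nonresonant regions. We replace all of this by the following three arguments.

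\begin{itemize}
\item[(1)] \textbf{Eigenvalue separation via periodic restriction.} Restrict $H(\theta)$ periodically to $q_k$ consecutive sites, and list the sites in order of phase. The hopping becomes a Toeplitz matrix which is the same for every interval. By Cauchy interlacing, gaps between phases then give gaps between eigenvalues, both for one interval and for two disjoint intervals (Proposition \ref{sep}).

The closest precedents concern Schr\"odinger operators. Repulsion of periodic eigenvalues at scale $q_k$, up to an error term, was found in \cite[\S5]{JK19}. Jitomirskaya and Stoiber \cite[Lemma 2.3]{JS26} obtained gaps of order $1/q_k$ by interlacing, after replacing $\omega$ by $p_k/q_k$. Here $\omega$ is kept and there is no error term. Deleting several sites at once, so as to preserve the H\"older modulus, is an idea taken from \cite[Proposition 3.1]{Cao26}.

\item[(2)] \textbf{Decay of eigenprojections via singular values.} The projection onto a simple eigenvector is a multiple of an adjugate matrix; see \cite{DPTZ22} for the history of this identity, a form of which is also used in \cite{JS26}. We conjugate it by a Combes--Thomas weight \cite{CT73}. This barely moves the singular values, so numerator and denominator can be compared factor by factor (Proposition \ref{proj}).

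\item[(3)] \textbf{Exclusion of distant peaks at a single scale.} If a solution has a weighted maximum at $x$, then the periodic restriction centered at $x$ has an eigenvalue exponentially close to the energy (Proposition \ref{one}). By (1), this cannot happen both at the origin and at a distant point. Excluding two distant resonances is the general strategy of \cite{Jit99}, and estimating the solution first in terms of the distance to $q_k\Z$ is modeled on \cite{JL18}.
\end{itemize}

\noindent\textbf{Organization of the paper.} Notation and standard facts are in \S\ref{pre}. Arguments (1) and (2) occupy \S\ref{eig} and \S\ref{num}. In \S\ref{al} we carry out (3) and prove Theorem \ref{main}.

\section{Preliminaries}\label{pre}

\subsection{Continued fractions}\label{cf}
For $k\geq2$, the integers $p_k$ and $q_k$ are coprime, and (see \cite{Khi64})
\begin{align}
|q_k\omega-p_k|&<\frac1{q_{k+1}},\label{good}\\
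\dist(n\omega,\Z)&>\frac1{2q_k},\quad 0<|n|<q_k.\label{best}
\end{align}
We abbreviate $p=p_k$, $q=q_k$ and $\T=\R/\Z$. A \textbf{block} is a set of $q$ consecutive integers. We also write $|y|_q:=\dist(y,q\Z)$. This quantity is at most $|y|$ and satisfies the triangle inequality.

\subsection{Eigenvalues, singular values and adjugates}\label{mat}
The following facts can be found in \cite{HJ13}. Let $\lambda_1(A)\leq\dots\leq\lambda_n(A)$ be the eigenvalues of an $n\times n$ Hermitian matrix $A$. If $A\leq A'$ as quadratic forms, then $\lambda_j(A)\leq\lambda_j(A')$ for all $j$. If $D$ is a principal submatrix of $A$ of size $n-m$, then Cauchy interlacing states that
\begin{equation}\label{Cau}
\lambda_j(A)\leq\lambda_j(D)\leq\lambda_{j+m}(A),\quad 1\leq j\leq n-m.
\end{equation}
Let $s_1(X)\leq\dots\leq s_n(X)$ be the singular values of an arbitrary $n\times n$ matrix $X$, and let $\adj X$ be its adjugate. Then $\adj(WXW^{-1})=W(\adj X)W^{-1}$ for invertible $W$, and
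\begin{equation}\label{sv}
s_i(X+Y)\leq s_i(X)+\|Y\|,\qquad \|\adj X\|=\prod_{i=2}^ns_i(X).
\end{equation}
The last identity follows from $\adj X=(\det X)X^{-1}$ when $X$ is invertible, and by continuity in general.

\subsection{Parameters and periodic restrictions}
The hypotheses of Theorem \ref{main} are in force from now on. Set
\begin{equation}\label{par}
\sigma:=\rho-\frac\delta4=\alpha\beta+\frac{3\delta}4,\quad
a:=\Big(\frac{\delta}{100\alpha}\Big)^{2\alpha},\quad
\gamma:=\frac\delta7,\quad \kappa:=\frac\delta{25}.
\end{equation}
By \eqref{lr} and \eqref{small},
\begin{equation}\label{hop}
\varepsilon\sum_{n\in\Z}|\phi_n|e^{\sigma|n|}\leq\frac{2\varepsilon}{e^{\delta/4}-1}\leq a.
\end{equation}
The \textbf{periodic restriction} of $H(\theta)$ to a block $I$ is the Hermitian matrix $\Hp_I=\Hp_I(\theta)$ with entries
\begin{equation}\label{per}
\Hp_I(x,y)=v(\theta+x\omega)\mathbf 1_{\{x=y\}}+\varepsilon\sum_{n\equiv x-y}\phi_n,\quad x,y\in I.
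\end{equation}
All congruences are modulo $q$. Translation by $x\in\Z$ identifies $H(\theta+x\omega)$ with $H(\theta)$, and $\Hp_I(\theta+x\omega)$ with $\Hp_{I+x}(\theta)$.

\subsection{Generalized eigenfunctions}
A \emph{solution} of $H(\theta)u=Eu$, with $E\in\R$, is a sequence which satisfies the equation at every site, the series in \eqref{md} being absolutely convergent. We need a standard form of Schnol's theorem (cf.\ \cite{Han19}), and include its proof.

\begin{lem}\label{sch}
Let $(e_n)_{n\in\Z}$ be the standard basis, and let $\mu$ be the spectral measure of $H=H(\theta)$ for $e_0$. For $\mu$-almost every $E$, there is a solution of $H\psi_E=E\psi_E$ with $\psi_E(0)=1$ and $\sup_x|\psi_E(x)|/(1+|x|)<\infty$.
\end{lem}

\begin{proof}
The map $F\mapsto F(H)e_0$ is an isometry from $L^2(\mu)$ into $\ell^2(\Z)$. So for each $x$ there is a function $E\mapsto\psi_E(x)$, of norm at most $1$ in $L^2(\mu)$, such that
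\[
(F(H)e_0)(x)=\int F(E)\psi_E(x)\,d\mu(E),
\]
and we may take $\psi_E(0)=1$. The sum $\sum_x(1+|x|)^{-2}|\psi_E(x)|^2$ is integrable, hence finite almost everywhere. Now let $F$ be the indicator of a bounded Borel set. Computing $(HF(H)e_0)(x)$ once by \eqref{md} and once by the functional calculus gives $\int F(E)\,((H-E)\psi_E)(x)\,d\mu(E)=0$. Since $F$ and $x$ are arbitrary, the lemma follows.
\end{proof}

\section{Separation of finite-volume eigenvalues}\label{eig}

The monotonicity of $v$ is used only to prove the following proposition.

\begin{prop}\label{sep}
\leavevmode
\begin{itemize}
\item[(1)] For every block $I$ and all $1\leq i,j\leq q$,
\[
|\lambda_i(\Hp_I)-\lambda_j(\Hp_I)|\geq\Big(\frac{|i-j|}{2q}\Big)^\alpha.
\]
\item[(2)] If two disjoint blocks $I,I'$ lie in a set of $q_{k+1}$ consecutive integers, then
\[
\dist(\Spec\Hp_I,\Spec\Hp_{I'})\geq(2q_{k+1})^{-\alpha}.
\]
\end{itemize}
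\end{prop}

The \emph{phase} of a site $y$ is the fractional part $\{\theta+y\omega\}\in[0,1)$. Denote the phases of the sites of $I$ by $t_1<\dots<t_q$, and those of $I'$ by $t_1'<\dots<t_q'$. We deduce the proposition from the next lemma, which is proved afterwards.

\begin{lem}\label{ord}
There is a Toeplitz matrix $\mathcal T$ such that for every block $I$, once its sites are listed in order of increasing phase,
\[
\Hp_I=\diag(v(t_1),\dots,v(t_q))+\mathcal T.
\]
If $I,I'$ are as in Proposition \ref{sep} (2), then, after possibly exchanging them,
\begin{equation}\label{alt}
t_1<t_1'<t_2<t_2'<\dots<t_q<t_q'.
\end{equation}
\end{lem}

\begin{proof}[Proof of Proposition \ref{sep}]
For any two blocks $I,I'$, any $0\leq m<q$ and any $d>0$, we claim that
\begin{equation}\label{comp}
t'_{i+m}\geq t_i+d\ \text{ for all }i\leq q-m
\quad\Longrightarrow\quad
\lambda_{j+m}(\Hp_{I'})\geq\lambda_j(\Hp_I)+d^\alpha\ \text{ for all }j\leq q-m.
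\end{equation}
List the sites as in Lemma \ref{ord}. Let $D$ be the upper left corner of $\Hp_I$ and $D'$ the lower right corner of $\Hp_{I'}$, both of size $q-m$. The two corresponding corners of the Toeplitz matrix $\mathcal T$ are equal. Hence, by \eqref{HC},
\[
D'-D=\diag\big(v(t'_{i+m})-v(t_i)\big)_{i\leq q-m}\geq d^\alpha.
\]
Now \eqref{Cau} gives $\lambda_{j+m}(\Hp_{I'})\geq\lambda_j(D')\geq\lambda_j(D)+d^\alpha\geq\lambda_j(\Hp_I)+d^\alpha$, as claimed.

By \eqref{best}, $t_{i+1}-t_i>1/(2q)$. So (1) follows from \eqref{comp} with $I'=I$, $m\geq1$ and $d=m/(2q)$.

For (2), consecutive terms of \eqref{alt} differ by more than $d=1/(2q_{k+1})$, by \eqref{best} for $k+1$. Apply \eqref{comp} with $m=0$, and then with $m=1$ and the blocks exchanged. This shows that
\[
\lambda_1(\Hp_I)<\lambda_1(\Hp_{I'})<\lambda_2(\Hp_I)<\dots<\lambda_q(\Hp_I)<\lambda_q(\Hp_{I'}),
\]
with all gaps at least $d^\alpha$.
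\end{proof}

\begin{proof}[Proof of Lemma \ref{ord}]
Let $J$ be a set of $q_{k+1}$ consecutive integers containing the block or blocks in question. Put $\eta=q\omega-p$. Let $y_0=\min J$ if $\eta>0$, and $y_0=\max J$ if $\eta<0$. For $y\in J$,
\[
(y-y_0)\omega=\frac{(y-y_0)p+|y-y_0||\eta|}{q},
\]
and $0\leq|y-y_0||\eta|<1$ by \eqref{good}. Cut $\T$ into the $q$ arcs $\theta+y_0\omega+[\frac mq,\frac{m+1}q)$, $m\in\Z/q\Z$. The phase of $y$ lies in the arc with $m\equiv(y-y_0)p$, and its position within that arc increases with $|y-y_0|$.

Since $p$ and $q$ are coprime, a block $I\subset J$ has exactly one phase in each arc. Thus consecutive phases $t_i,t_{i+1}$ lie in consecutive arcs. If $y_i\in I$ is the site with phase $t_i$, it follows that $(y_i-y_j)p\equiv i-j$. The hopping term of $\Hp_I(y_i,y_j)$ is therefore
\[
\mathcal T(i,j):=\varepsilon\sum_{n:\ np\equiv i-j}\phi_n,
\]
which depends on $i-j$ but not on $I$.

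If $I,I'\subset J$ are disjoint, then every site of one block is closer to $y_0$ than every site of the other. The same block therefore comes first in each arc. So the two sets of phases alternate around $\T$, which gives \eqref{alt}.
\end{proof}

\section{Upper bound for the eigenprojections}\label{num}

Given a block $I$, write $\lambda_j=\lambda_j(\Hp_I)$. These eigenvalues are simple by Proposition \ref{sep} (1). Let $P_j$ be the corresponding orthogonal projections, each of rank one.

\begin{prop}\label{proj}
For every block $I$, every $j$ and all $x,y\in I$,
\[
|P_j(x,y)|\leq e^{\kappa q-\sigma|x-y|_q}.
\]
\end{prop}

\begin{proof}
Let $X=\Hp_I-\lambda_j$. Its singular values are $0$ and the numbers $|\lambda_i-\lambda_j|$, $i\neq j$. Diagonalizing $X$ shows that
\[
\adj X=P_j\prod_{i\neq j}(\lambda_i-\lambda_j).
\]
Fix $y$ and let $W=\diag(e^{\sigma|z-y|_q})_{z\in I}$. The potential commutes with $W$, and $|e^t-1|\leq e^{|t|}$ for real $t$. Hence
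\[
|(WXW^{-1}-X)(z,w)|\leq\varepsilon\sum_{n\equiv z-w}|\phi_n|e^{\sigma|n|}.
\]
By \eqref{hop}, all row and column sums of the right-hand side are at most $a$, so $\|WXW^{-1}-X\|\leq a$ by the Schur test. Using \eqref{sv}, we obtain
\begin{equation}\label{prod}
e^{\sigma|x-y|_q}|P_j(x,y)|\leq\|WP_jW^{-1}\|
=\frac{\|\adj(WXW^{-1})\|}{\prod_{i\neq j}|\lambda_i-\lambda_j|}
\leq\prod_{i\neq j}\Big(1+\frac a{|\lambda_i-\lambda_j|}\Big).
\end{equation}
For $t\geq0$ we have $\ln(1+t^\alpha)\leq\alpha\ln(1+t)\leq\alpha\sqrt t$. Take $t=2qa^{1/\alpha}/|i-j|$ and use Proposition \ref{sep} (1). The logarithm of the last product in \eqref{prod} is then at most
\[
\alpha a^{\frac1{2\alpha}}\sqrt{2q}\sum_{i\neq j}|i-j|^{-\frac12}
\leq\frac\delta{100}\sqrt{2q}\,\big(2\sqrt{j-1}+2\sqrt{q-j}\big)
\leq\frac{\delta}{100}\cdot4q=\kappa q.\qedhere
\]
\end{proof}

\section{Anderson localization}\label{al}

Fix $M\geq1$. In this section, $A\lesssim B$ means that $A\leq Cq^CB$ for some $C\geq1$ depending only on $\alpha,\rho,\delta$ and $M$. ``Large'' means larger than a threshold depending only on $\alpha,\rho,\omega$ and $M$. To a sequence $u$ we attach its \textbf{envelope}
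\[
U(y):=\sup_{w\in\Z}|u(w)|e^{-\sigma|w-y|}\geq|u(y)|.
\]

\subsection{Statement of the single-scale estimate and proof of Theorem \ref{main}}
The following proposition will be proved in \S\ref{last}.

\begin{prop}\label{one}
Let $\tau\in\{0,\gamma\}$, and let $u$ be a solution of $H(\theta)u=Eu$ with
\begin{equation}\label{gr}
u(0)=1,\qquad |u(y)|\leq M(1+|y|)e^{\tau|y|},\quad y\in\Z.
\end{equation}
Then for large $k$ we have the following.
\begin{itemize}
\item[(1)] $U(y)\lesssim e^{2(\tau+\kappa)q-\sigma|y|_q}$ for $|y|\leq q$.
\item[(2)] If a block $I$ contains $0$ and has left endpoint $b$, then
\[
\dist(E,\Spec\Hp_I)\lesssim e^{(2\tau+3\kappa)q-2\sigma|b|_q}.
\]
\end{itemize}
\end{prop}

\begin{rem}
For a block centered at $0$, the term $2\sigma|b|_q$ is about $\sigma q$, although the boundary is only $q/2$ away. This is why blocks of length $q$ suffice for the whole regime $\rho>\alpha\beta$.
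\end{rem}

\begin{defn}
A site $x$ is a \textbf{peak} of $\psi$ if $|\psi(y)|\leq e^{\gamma|y-x|}|\psi(x)|$ for all $y\in\Z$.
\end{defn}

\begin{prop}\label{peak}
There is $K=K(\alpha,\rho,\omega,M)$ with the following property. If $\psi$ is a solution of $H(\theta)\psi=E\psi$ with $\psi(0)=1$ and $|\psi(y)|\leq M(1+|y|)$ for all $y$, then every peak $x$ of $\psi$ satisfies $|x|\leq K$.
\end{prop}

\begin{proof}
Suppose that $x$ is a peak and $|x|$ is large. Define $k$, which is then also large, and $r$ by
\[
q=q_k\leq3|x|<q_{k+1},\qquad r:=\max\{q-|x|,0\}.
\]
We first show that
\begin{equation}\label{r}
r<\frac q3,\qquad e^{\sigma r}\lesssim e^{(\gamma+2\kappa)q}.
\end{equation}
We may assume $|x|<q$. Since $x$ is a peak and $\psi(0)=1$, we have $|\psi(x)|\geq e^{-\gamma q}$. Proposition \ref{one} (1) with $\tau=0$ then gives $e^{\sigma|x|_q}\lesssim e^{(\gamma+2\kappa)q}$. As $\gamma+2\kappa<\delta/4\leq\sigma/3$, this forces $|x|_q<q/3\leq|x|$. Hence $|x|_q=q-|x|=r$, which proves \eqref{r}.

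Let $I_0$ be the block with left endpoint $-\lfloor q/2\rfloor$, and set
\[
I=I_0-r\operatorname{sgn}x,\qquad I'=I_0+x.
\]
These blocks differ by a translation of length $|x|+r\geq q$, so they are disjoint. They lie in a set of $|x|+r+q$ consecutive integers. This number is at most $2|x|$ if $r=0$, and equals $2q<3|x|$ if $0<r<q/3$. In both cases it is less than $q_{k+1}$, so Proposition \ref{sep} (2) gives
\begin{equation}\label{low}
(2q_{k+1})^{-\alpha}\leq\dist(E,\Spec\Hp_I)+\dist(E,\Spec\Hp_{I'}).
\end{equation}

We bound both terms by Proposition \ref{one} (2). For the first, take $u=\psi$ and $\tau=0$. The block $I$ contains $0$, and its left endpoint satisfies $|b|_q\geq\lfloor q/2\rfloor-r$. For the second, take the solution $u=\psi(\cdot+x)/\psi(x)$ at phase $\theta+x\omega$ and the block $I_0$. Since $x$ is a peak, \eqref{gr} holds with $\tau=\gamma$. Thus \eqref{low} and \eqref{r} yield
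\[
(2q_{k+1})^{-\alpha}\lesssim e^{(3\kappa-\sigma)q+2\sigma r}+e^{(2\gamma+3\kappa-\sigma)q}
\lesssim e^{-(\sigma-2\gamma-7\kappa)q}.
\]
By \eqref{par}, $\sigma-2\gamma-7\kappa=\alpha\beta+\frac{129}{700}\delta>\alpha\beta$. For large $k$ this contradicts the definition of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi$ be as in Proposition \ref{peak}, and fix $z\in\Z$. The function $y\mapsto|\psi(y)|e^{-\gamma|y-z|}$ tends to zero at infinity, so it attains its maximum at some $x$. For every $y$,
\[
|\psi(y)|\leq e^{\gamma(|y-z|-|x-z|)}|\psi(x)|\leq e^{\gamma|y-x|}|\psi(x)|.
\]
Thus $x$ is a peak, and $|x|\leq K$. Taking $y=z$ in the first inequality gives
\begin{equation}\label{dec}
|\psi(z)|\leq e^{\gamma K}e^{-\gamma|z|}\max_{|y|\leq K}|\psi(y)|.
\end{equation}

Since $M$ was arbitrary, the solutions in Lemma \ref{sch} decay exponentially. The equation then shows that they lie in the domain of $H(\theta)$. So the spectral measure for $e_0$ is carried by the countable set of eigenvalues. Replacing $\theta$ by $\theta+n\omega$ gives the same conclusion for every $e_n$, and hence the spectrum is pure point.

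Finally, let $\psi$ be an eigenfunction with $|\psi(x_\psi)|=\|\psi\|_{\ell^\infty}=1$. Apply \eqref{dec} with $M=1$ to $\psi(\cdot+x_\psi)/\psi(x_\psi)$, at phase $\theta+x_\psi\omega$. This gives \eqref{unif} with $C=e^{\gamma K(\alpha,\rho,\omega,1)}$.
\end{proof}

\subsection{Proof of the single-scale estimate}\label{last}
The restriction $u_I$ of a solution to a block satisfies the periodic equation up to an error concentrated near the ends of the block. This leads to the following bound.

\begin{lem}\label{bd}
Let $u$ be a solution of $H(\theta)u=Eu$ with finite envelope $U$. Let $I$ be a block with left endpoint $b$, and put $B=\max\{U(b),U(b+q)\}$. Then for every $j$ and every $y\in I$,
\[
|\lambda_j-E|\,|(P_ju_I)(y)|\leq2aqB\,e^{\kappa q-\sigma|y-b|_q}.
\]
\end{lem}

\begin{proof}
Let $\widetilde u$ be the $q$-periodic extension of $u_I$, and let $f=(\Hp_I-E)u_I$. Comparing \eqref{per} with \eqref{md}, we find
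\[
f(z)=\varepsilon\sum_{w\notin I}\phi_{z-w}\big(\widetilde u(w)-u(w)\big),\quad z\in I.
\]
For both $b'\in\{b,b+q\}$ and all $w$, we have $|u(w)|\leq Be^{\sigma|w-b'|}$. It follows that $|\widetilde u(w)|\leq Be^{\sigma|w-b|_q}$ on $I$, and by periodicity on $\Z$. In particular, $|\widetilde u(w)|\leq Be^{\sigma|w-b'|}$ as well.

Given $z\in I$ and $w\notin I$, choose $b'=b$ if $w<b$, and $b'=b+q$ otherwise. Then
\[
|w-b'|=|w-z|-|z-b'|\leq|w-z|-|z-b|_q.
\]
Hence \eqref{hop} gives $|f(z)|\leq2aBe^{-\sigma|z-b|_q}$. Since $(\lambda_j-E)P_ju_I=P_jf$, the lemma follows from Proposition \ref{proj} and the triangle inequality for $|\cdot|_q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{one} (1)]
Since $\tau<\sigma$, \eqref{gr} implies
\begin{equation}\label{triv}
U(y)\lesssim e^{\tau q},\quad |y|\leq q.
\end{equation}
Let $I$ be any block containing $0$, with left endpoint $b$. Let $\lambda_{j_0}$ be an eigenvalue of $\Hp_I$ nearest to $E$, and put $g=P_{j_0}u_I$. By Proposition \ref{sep} (1), $|\lambda_j-E|\geq\frac12(2q)^{-\alpha}$ for $j\neq j_0$. We apply Lemma \ref{bd} to these $j$ and sum, using \eqref{triv} to bound $B$. This gives a constant $C_0=C_0(\alpha,\rho,\delta,M)\geq1$ such that
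\[
|u(w)-g(w)|\leq C_0q^{C_0}e^{(\tau+\kappa)q-\sigma|w-b|_q},\quad w\in I.
\]
Let $\ell$ be the least positive integer with $e^{\sigma\ell}\geq2C_0q^{C_0}e^{(\tau+\kappa)q}$. It does not depend on $I$, and
\begin{equation}\label{ell}
e^{\sigma\ell}\lesssim e^{(\tau+\kappa)q},\qquad
|u(w)-g(w)|\leq\tfrac12e^{\sigma(\ell-|w-b|_q)},\quad w\in I.
\end{equation}
As $\tau+\kappa<\sigma/2$, we have $\ell<q/2$ for large $k$.

Now take $b=-\ell$ or $b=\ell-q$. In either case $0\in I$ and $|b|_q=\ell$, so \eqref{ell} at $w=0$ gives $|g(0)|\geq\frac12$. The vector $g$ spans the range of $P_{j_0}$, and $\|g\|\leq\|u_I\|\lesssim e^{\tau q}$. By Proposition \ref{proj},
\[
|g(w)|\leq2|g(w)g(0)|=2\|g\|^2|P_{j_0}(w,0)|\lesssim e^{(2\tau+\kappa)q-\sigma|w|_q},\quad w\in I.
\]
Since $|w-b|_q\geq|w|_q-\ell$, \eqref{ell} also gives $|u(w)-g(w)|\leq e^{2\sigma\ell-\sigma|w|_q}$ on $I$. Adding the two bounds, we obtain
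\begin{equation}\label{ub}
|u(w)|\lesssim e^{2(\tau+\kappa)q-\sigma|w|_q}
\end{equation}
on both blocks, and hence for $|w|<q-\ell$. If $q-\ell\leq|w|\leq q$, then $|w|_q\leq\ell$, and \eqref{ub} follows from \eqref{triv} and the first part of \eqref{ell}.

It remains to pass to the envelope. Let $|y|\leq q$. In the supremum defining $U(y)$, the terms with $|w|\leq q$ satisfy the required bound by \eqref{ub}, because $|w|_q+|w-y|\geq|y|_q$. For $\pm w>q$, \eqref{triv} gives
\[
|u(w)|e^{-\sigma|w-y|}\leq U(\pm q)\,e^{-\sigma|y\mp q|}\lesssim e^{\tau q-\sigma|y|_q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{one} (2)]
Both $b$ and $b+q$ lie in $[-q,q]$. By part (1), the number $B$ in Lemma \ref{bd} satisfies $B\lesssim e^{2(\tau+\kappa)q-\sigma|b|_q}$. Since $\sum_j(P_ju_I)(0)=u(0)=1$, that lemma gives
\[
\dist(E,\Spec\Hp_I)\leq\sum_{j=1}^q|\lambda_j-E|\,|(P_ju_I)(0)|
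\lesssim Be^{\kappa q-\sigma|b|_q}\lesssim e^{(2\tau+3\kappa)q-2\sigma|b|_q}.\qedhere
\]
\end{proof}

\end{document}
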